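# Exact basins and spurious states of the exponential Hopfield model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exponential Hopfield model with $N$ binary neurons and $P=e^{\alpha N}$ random patterns, and prove two sharp thresholds. The first is the trade-off between storage and basin radius. For the standard cost function, a typical pattern is recovered in one step from a fraction $\rho$ of random errors if $\alpha<0.6749\ldots-4\rho$, for $\rho\le0.0179\ldots$, and up to the Shannon bound for all larger $\rho<1/2$. Beyond this curve the sequential dynamics does not converge to the pattern, and every search based on comparing energies misses it for an exponentially long time. This corrects the trade-off predicted by the signal-to-noise approach. The second threshold concerns the whole landscape. For $\alpha<0.3278\ldots$ the local minima of the cost function are exactly the stored patterns. Above this load there are at least $2^Ne^{-O(\ln^2N)}$ spurious ones.

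## 1 Introduction

The Hopfield network [1] stores a number of patterns that is linear in the number $N$ of neurons. Amit, Gutfreund and Sompolinsky [2] computed this capacity and showed that the memories coexist with spurious minima built from mixtures of patterns. Many-body interactions raise the capacity to a power of $N$ [3, 4, 5], and exponential interactions make it exponential.

For binary neurons, an exponential update rule was proposed by Chiueh and Goodman [6]. They argued that its capacity can meet the sphere-packing bound, as Chou [7] had done for Kanerva's memory; corrupted inputs were analysed further in [8]. Demircigil et al. [9] proved that all patterns are simultaneously recovered from a fraction $\rho$ of random errors if $P=e^{\alpha N}$ with $\alpha<I(\rho)/2$, where

$$I(x)=\ln2+x\ln x+(1-x)\ln(1-x).$$

For real-valued neurons [10], Lucibello and Mézard [11] obtained retrieval thresholds from the Random Energy Model (REM), and [12] extends these to positive temperature.

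Albanese, Alessandrelli, Barra and Sollich [13] returned to binary neurons with a signal-to-noise analysis. They predicted that a typical pattern is stable up to $P\approx(2/(1+e^{-4}))^N$, a rate also found in [14] for sequences. They also gave a formula for the load that tolerates a fraction $\rho$ of errors, which remains exponential for $\rho<0.331$. In a multilayer extension, Agliari et al. [15] note a gap between such annealed estimates and typical realisations. These analyses concern a single update from a point near a pattern. To our knowledge it has remained open how large the basins of the iterated dynamics are, and whether the network has other attractors.

We address both questions. We first show that, within an explicit radius, the network decodes to the nearest pattern, uniformly over inputs (Sec. 2.1). This part is a sharp and rigorous form of ideas in [6, 9, 11]. We then prove that iteration does not enlarge this radius (Sec. 2.2), even at loads where the cue still determines the pattern. Finally, we find the exact load at which spurious minima appear, and show that their number jumps from zero to $2^{N-o(N)}$ (Sec. 2.3). The technical lemmas are proved in the Appendix.

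## 2 Exponential Hopfield model: beyond the signal-to-noise approach

Let $\sigma\in\{-1,1\}^N$, and let the patterns $\xi^1,\dots,\xi^P$ be independent and uniform on $\{-1,1\}^N$. The control parameters are the load $\alpha\in(0,\ln2)$, with $P=\lceil e^{\alpha N}\rceil$, and a sharpness $\lambda>0$. The order parameters are the Mattis magnetizations $m_\mu$, or equivalently the Hamming distances $d_\mu=d(\sigma,\xi^\mu)=N(1-m_\mu)/2$. With $z=e^{-\lambda}$, the cost function is

$$\mathcal H_N(\sigma)=-N\sum_{\mu}e^{\lambda N(m_\mu-1)/2}=-NZ(\sigma),\qquad Z(\sigma)=\sum_\mu z^{d_\mu}.$$

The model of [9, 13] is $\lambda=2$. The parameter $\mathcal C$ of [13] is $\lambda/2$.

Write $d_\mu^{(i)}$ for the distance with site $i$ omitted. Flipping $\sigma_i$ lowers $Z$ by $(1-z)\sigma_ih_i$, where

$$h_i(\sigma)=\sum_\mu\xi_i^\mu z^{d_\mu^{(i)}} .$$

The zero-temperature dynamics flips $\sigma_i$ when $\sigma_ih_i<0$. In the parallel version all sites are updated at once. In the sequential version they are updated one at a time, each infinitely often, in an order independent of the patterns and the input. In both cases the fixed points are the local minima of $\mathcal H_N$.

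Let $\delta\in(0,1/2)$ solve $I(\delta)=\alpha$, and put

$$p=\frac1{1+e^{\lambda}},\qquad q=\frac1{1+e^{2\lambda}},\qquad \alpha_c=\ln\frac2{1+z^2}=I(q)+2\lambda q,$$

$$\rho_c=\begin{cases}\delta,&\alpha\le I(q),\\ (\alpha_c-\alpha)/(2\lambda),&\alpha\ge I(q).\end{cases}\tag{1}$$

The line $\alpha_c-2\lambda x$ is tangent to the strictly convex function $I$ at $q$. Hence $\rho_c<\delta<q$ when $\alpha>I(q)$. For $\lambda=2$,

$$p\approx0.1192,\quad q\approx0.0180,\quad I(p)\approx0.3278,\quad I(q)\approx0.6031,\quad\alpha_c\approx0.6750.$$

We write "whp" for "with probability tending to one as $N\to\infty$". Constants depend only on the fixed parameters, and $\langle\cdot\rangle$ is the uniform average over $x\in\{-1,1\}^N$.

### 2.1 Patterns as fixed points

The expected number of patterns at distance $j$ from a given point is $M_j=P\binom Nj2^{-N}$. Let $j_0$ be the least $j$ with $M_j\ge1$, so that $j_0/N\to\delta$. Distances well below $j_0$ typically do not occur, so the relevant noise variance is

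$$\mathcal V=\sum_{j\ge j_0}M_jz^{2j}.$$

By Stirling's formula,

$$\frac1N\ln\mathcal V\to\max_{x\ge\delta}\,[\alpha-I(x)-2\lambda x]=-2\lambda\rho_c,\tag{2}$$

and the sum is dominated by $j/N\to\max(q,\delta)$. The two branches of (1) are thus the condensed and uncondensed phases of a REM, as in [11].

**Lemma 1.** *Fix $\delta'\in(0,\delta)$. There is a constant $k_0$ such that whp, simultaneously for all $\sigma$:*

1. *for every $j$, at most $2M_j+N$ patterns lie at distance $j$ from $\sigma$;*
2. *at most $k_0$ patterns lie within distance $\delta'N$ of $\sigma$;*
3. *for all $i$ and $\nu$, $\ \big(\sum_{\mu\ne\nu}\xi_i^\mu z^{d_\mu^{(i)}}\big)^2\le4N\sum_{\mu\ne\nu}z^{2d_\mu^{(i)}}$.*

*Proof.* A binomial variable $X$ with mean $M$ satisfies $\mathbb Ee^X\le e^{2M}$. So (1) fails with probability at most $(N+1)2^Ne^{-N}$. Statement (2) fails with probability at most $2^N(Pe^{-NI(\delta')})^{k_0}$, which vanishes for large $k_0$. For (3), condition on all pattern entries outside site $i$. Hoeffding's inequality gives failure probability $2e^{-2N}$ for each of at most $N4^N$ triples $(\sigma,i,\nu)$. ∎

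**Proposition 1.** *Fix $\rho<\rho_c$. Whp the following holds for all $\sigma$ and $\nu$. If*

$$d_\nu\le\rho N\quad\text{and}\quad d_\mu\ge d_\nu+(2/\lambda)\ln N\ \text{ for all }\mu\ne\nu,$$

*then one parallel step, or one sequential sweep in any order, takes $\sigma$ to $\xi^\nu$. Moreover $\xi^\nu$ is a strict local minimum.*

*Proof.* By Lemma 1(1) and Eq. (2),

$$\sum_{\mu\ne\nu}z^{2d_\mu}\le2\mathcal V+(N+2)\sum_{j\ge d_\nu+(2/\lambda)\ln N}z^{2j}=O(N^{-3})\,z^{2d_\nu}.$$

By Lemma 1(3), the patterns $\mu\ne\nu$ contribute $O(N^{-1})z^{d_\nu}$ to each $h_i$. The term $\nu$ has modulus at least $z^{d_\nu}$, so $\xi_i^\nu h_i>0$ for all $i$. Correcting one neuron lowers $d_\nu$ by one and every other $d_\mu$ by at most one. The hypotheses therefore persist all the way to $\xi^\nu$. ∎

Taking $\rho=0$ shows that a given pattern is whp a fixed point for $\alpha<\alpha_c$, as predicted in [13]. If also $\alpha<\frac12\ln2$, then whp no two patterns are within distance $O(\ln N)$, so all of them are fixed points.

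### 2.2 Patterns as attractors

Let the *cue* be $\xi^1$ with $\lfloor\rho N\rfloor$ uniformly chosen sites flipped, where $0\le\rho<1/2$.

To treat all update schemes together, define a *comparison search* as a sequence of distinct configurations $\tau_1,\dots,\tau_T$, where $\tau_1$ is the cue. Each $\tau_t$ is a function of the cue, of independent auxiliary randomness, and of the ordering of $Z(\tau_1),\dots,Z(\tau_{t-1})$. A run of $t$ parallel steps, or a sequential run with $t$ flips, is a comparison search with at most $(N+1)(t+1)$ visits.

**Theorem 1.** *Let $\lambda>0$.*

*(a) If $\rho<\rho_c$, then whp one parallel step or one sequential sweep takes the cue to the fixed point $\xi^1$.*

*(b) If $\rho>\max(\rho_c,0)$, there is $c>0$ such that any comparison search with $T\le e^{cN}$ whp does not visit $\xi^1$. Moreover, whp the sequential dynamics does not converge to $\xi^1$, however long it runs.*

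Equivalently, the storage capacity at error fraction $\rho$ is

$$\alpha_c(\rho)=\begin{cases}\alpha_c-2\lambda\rho,&\rho\le q,\\ I(\rho),&q\le\rho<1/2.\end{cases}\tag{3}$$

**Remark 1.** For $\lambda=2$, the exponent predicted in [13] is $\alpha_c+2\ln(1-\rho+\rho e^{-2})$. It arises from averaging the signal over the number of errors, and that average is dominated by atypically clean cues. The values compare as follows.

| | $\rho=0$ | $\rho=0.1$ | $\rho=0.4$ |
|---|---|---|---|
| Prediction of [13] | 0.675 | 0.494 | no exponential storage |
| Exact value (3) | 0.675 | 0.368 | 0.020 |

At $\rho=0.1$ the prediction exceeds the Shannon bound $I(\rho)$, while the predicted cutoff at $\rho=0.331$ is absent. For $\rho\ge q$, Eq. (3) is twice the exponent in [9], which concerns the stricter requirement that all patterns be recovered at once.

*Proof of (a).* The patterns $\mu\ge2$ are independent of the cue. Since $\rho<\rho_c\le\delta$, whp none lies within $(\rho+\epsilon)N$ of it, for small $\epsilon>0$. Apply Proposition 1. ∎

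*Proof of (b) for $\alpha\le I(q)$.* This is Shannon's argument. Here $\rho>\delta$, so whp at least $e^{c'N}$ patterns lie at distance exactly $\lfloor\rho N\rfloor$ from the cue, for some $c'>0$. Given the cue and the unlabelled collection of patterns, $\xi^1$ is uniform among these. By Lemma 1(2), whp no configuration is stored more than $k_0$ times. Hence any list of $e^{c'N/2}$ configurations computed from these data whp misses $\xi^1$. This covers comparison searches, and also the limit point of either dynamics. ∎

Now let $\alpha>I(q)$. For $\rho_c<\rho<\delta$, the pattern $\xi^1$ is still the one nearest to the cue, so the obstruction must come from the dynamics. Put

$$f_\sigma(x)=z^{d(\sigma,x)},\qquad s^2=P\langle f_\sigma^2\rangle=(1+o(1))\,z^{2\rho_cN},\qquad\theta=\tfrac12(q-\rho_c)>0.$$

Outside radius $\rho_cN$ the signal is much smaller than the noise scale $s$. It could still steer the search by breaking near ties, and we must exclude this along a trajectory that depends on the patterns.

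To do so, we run the search on the noisy values

$$Y_t=Z(\tau_t)+\eta U_t .$$

The $U_t$ are independent, with logistic density $\varphi(u)=1/(4\cosh^2(u/2))$. Its score $\ell=-\varphi'/\varphi=\tanh(u/2)$ satisfies $|\ell|\le1$ and $|\ell'|\le\frac12$. Storing one more pattern $x$ multiplies the density of $(Y_1,\dots,Y_t)$ by

$$\Lambda_t(x)=\prod_{r\le t}\frac{\varphi(U_r-f_{\tau_r}(x)/\eta)}{\varphi(U_r)},\tag{4}$$

and

$$|\ln\Lambda_t(x)|\le u_t(x):=\frac1\eta\sum_{r\le t}f_{\tau_r}(x).$$

**Lemma 2 (no near ties).** *Let $\alpha>I(q)$, $0<a<\lambda\theta/2$ and $\eta=se^{-aN}$. There is $c>0$ with the following property. Run any noisy search with $T\le e^{cN}$ from a fixed point of the cube, on a network of $P-1$ uniform patterns. Then whp, uniformly over searches, $|Y_t-Y_r|>2N\eta$ for all $r<t\le T$.*

**Lemma 3 (short descents).** *Let $\alpha>I(q)$ and $\epsilon>0$. Whp every path of single flips along which $Z$ strictly increases has fewer than $e^{2\epsilon N}$ steps.*

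*Proof of (b) for $\alpha>I(q)$.* Choose $\rho'$ with $\max(\rho_c,0)<\rho'<\rho$, and choose $0<a<\lambda\min(\theta/2,\rho'-\rho_c)$. Condition on the cue and the auxiliary randomness. Then $x=\xi^1$ is uniform on the sphere of radius $n=\lfloor\rho N\rfloor$ about the cue, and the other patterns are uniform.

First run the noisy search on the network from which $x$ has been removed. The visited points are then independent of $x$. A point $\tau$ at distance $D$ from the cue has

$$\mathbb E\,d(\tau,x)=n+D(1-2n/N)\ge n.$$

By Hoeffding's inequality for sampling without replacement, $d(\tau,x)\le\rho'N$ has exponentially small probability. Together with Lemma 2, this shows that for small $c$ the event

$$E=\{d(\tau_t,x)>\rho'N\text{ for all }t,\ \text{ and }\ |Y_t-Y_r|>2N\eta\text{ for all }r<t\}$$

holds whp.

On $E$ we have $u_T(x)\le Tz^{\rho'N}/\eta\to0$ for small $c$, so $\Lambda_T(x)\ge1-o(1)$. Therefore $E$ also holds whp in the true network, where $x$ is stored. There, whp all $|U_t|\le N$. On $E$ the values $Y_t$ are then ordered exactly as the values $Z(\tau_t)$. By induction on $t$, the noisy and noiseless searches visit the same points, and none of them is within $\rho'N$ of $\xi^1$.

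Finally, Lemma 3 with $2\epsilon<c$ shows that whp the entire sequential trajectory fits within $e^{cN}$ visits. ∎

### 2.3 Spurious states

Call a fixed point *spurious* if it is not a stored pattern.

**Theorem 2.**

*(a) If $\lambda\ge2$ and $\alpha<I(p)$, then whp there is no spurious fixed point.*

*(b) If $\lambda>0$ and $I(p)<\alpha<\ln2$, then whp there are at least $2^Ne^{-C\ln^2N}$ spurious strict local minima, for some constant $C$.*

For $\lambda=2$ we have $I(p)<\frac12\ln2$, so Sec. 2.1 gives the following.

**Corollary.** *For $\lambda=2$ and $\alpha<I(p)=0.3278\ldots$, whp the local minima of $\mathcal H_N$ are exactly the $P$ stored patterns. The sequential dynamics then ends in a stored pattern from every initial configuration.*

Both parts of the theorem start from one identity. With $b_{\mu i}=\mathbf 1[\xi_i^\mu\ne\sigma_i]$,

$$\sigma_ih_i(\sigma)=\sum_\mu z^{d_\mu}\Big(1-\frac{b_{\mu i}}p\Big).\tag{5}$$

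Thus $\sigma$ is a fixed point exactly when, at every site, the patterns that disagree with $\sigma$ carry at most a fraction $p$ of the total weight. A spurious state therefore needs a cluster of nearby patterns that outvote each other at all sites. The next lemma bounds the entropy of such a cluster.

**Lemma 4.** *Let $0<\pi\le0.12$, and let $w$ be a probability vector with $k$ entries, each at most $\pi$. Put $t_\mu=(1-kw_\mu)\ln\frac{1-\pi}\pi$. Then*

$$\sum_{b\in\{0,1\}^k:\ w\cdot b\le\pi}e^{-t\cdot b}\ \le\ \tfrac12\cdot2^ke^{-kI(\pi)}.$$

The factor $\frac12$ is what will pay for the union bound over all $2^N$ configurations.

*Proof of Theorem 2(a).* Since $\lambda\ge2$, we have $p<0.12$. Choose $\pi\in(p,0.12]$ with $\alpha<I(\pi)$, and assume the conclusions of Lemma 1 with $\delta'=\pi$.

Let $\sigma$ be a spurious fixed point, and put $d_*=\min_\mu d_\mu$. Summing (5) over $i$ gives $d_*\le pN$. The cluster

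$$\mathcal K=\{\mu:d_\mu\le d_*+\sqrt N\}$$

therefore has $k\le k_0$ members.

We have $M_j\le1$ for $j\le\pi N+1$, and $M_jz^j$ is decreasing for $j\ge pN$. By Lemma 1(1),

$$\sum_{\mu\notin\mathcal K}z^{d_\mu}\le\frac{N+2}{1-z}\,z^{d_*+\sqrt N}+2Nz^{\pi N}=o(z^{d_*}).$$

For $\mu\in\mathcal K$ put $w_\mu=z^{d_\mu}/\sum_{\nu\in\mathcal K}z^{d_\nu}$. For large $N$, Eq. (5) gives

$$\sum_{\mu\in\mathcal K}w_\mu b_{\mu i}\le\pi\quad\text{for every }i.\tag{6}$$

Each pattern differs from $\sigma$ at some site, so (6) forces $w_\mu\le\pi$ for all $\mu\in\mathcal K$.

It remains to show that whp no such cluster exists. Fix $\sigma$, a set of $k\le k_0$ labels, and distances $d_\mu$ lying in a window of width $\sqrt N$ for which $\max_\mu w_\mu\le\pi$. The distances determine $w$, and hence the vector $t$ of Lemma 4. Since $\sum_\mu t_\mu=0$, every binary $k\times N$ matrix with row sums $d_\mu$ satisfies

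$$\prod_{i=1}^Ne^{-\sum_\mu t_\mu b_{\mu i}}=e^{-\sum_\mu t_\mu d_\mu}\ge e^{-C\sqrt N}.$$

By Lemma 4, at most $e^{C\sqrt N}(2^{k-1}e^{-kI(\pi)})^N$ of these matrices satisfy (6). Each has probability $2^{-kN}$. Summing over $\sigma$, labels and distances, the probability that some cluster exists is at most

$$\sum_{k=1}^{k_0}2^NP^k(N+1)^k\cdot2^{-N}e^{-kI(\pi)N+C\sqrt N}\longrightarrow0,$$

because $\alpha<I(\pi)$. ∎

*Proof of Theorem 2(b).* Here $x_*:=\max(q,\delta)<p$. We first bound the probability that a fixed $\sigma$ is a local minimum, and then show that the number of local minima concentrates.

*Step 1: a small tilt creates a minimum.* Let $K=C_0\ln N$. With $d=d(\sigma,x)$, define

$$g(x)=\begin{cases}Kz^d/\sqrt{\mathcal V},&d\ge j_0,\\-1,&d<j_0.\end{cases}$$

Since $\mathcal V\ge z^{2j_0}$, we have $g\le K$. Since $\delta<p$, the ratios $M_{j-1}/M_j$ for $j\le j_0$ are bounded by a constant smaller than $z$. Hence

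$$\sum_{j<j_0}M_j=O(1),\qquad\sum_{j<j_0}M_jz^j=O(\sqrt{\mathcal V}),\qquad P\langle g^2\rangle=K^2+O(1).$$

In particular $\langle g\rangle=o(1)$. Let $Q$ be the law under which the patterns are independent with density $(1+g)/(1+\langle g\rangle)$.

A summand of (5) has mean zero under the uniform law, and mean $z^j(1-j/(pN))$ given $d_\mu=j$. Therefore

$$\mathbb E_Q[\sigma_ih_i]=K\sqrt{\mathcal V}\,\big(1-x_*/p+o(1)\big).$$

Under $Q$ the summands are bounded by $\sqrt{\mathcal V}/z$, and their total variance is at most $2z^{-2}(1+K)\mathcal V$. Bernstein's inequality gives $Q(\sigma_ih_i<\sqrt{\mathcal V})\le e^{-cK}$, with $c>0$ independent of $C_0$. For large $C_0$, the event $A=\{\min_i\sigma_ih_i\ge\sqrt{\mathcal V}\}$ thus has $Q(A)\ge\frac12$. By the Cauchy–Schwarz inequality,

$$\mathbb P(A)\ge\frac{Q(A)^2}{(1+2\langle g^2\rangle)^P}\ge e^{-3K^2}.$$

*Step 2: concentration.* Let $\chi(y)=\min(1,\max(y,0))$, and put

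$$F=2^{-N}\sum_\sigma\chi\Big(\min_i\sigma_ih_i(\sigma)\big/\sqrt{\mathcal V}\Big).$$

There are at least $2^NF$ strict local minima, and $\mathbb EF\ge e^{-3K^2}$. Replacing one pattern changes $F$ by at most $2z^{-1}(\frac{1+z}2)^N/\sqrt{\mathcal V}$. The Efron–Stein inequality and Eq. (2) give

$$\operatorname{Var}F\le e^{N\Gamma+o(N)},\qquad\Gamma=\alpha+2\lambda\rho_c+2\ln\tfrac{1+z}2.$$

We check that $\Gamma<0$.

- If $\alpha\ge I(q)$, then $\Gamma=\ln\frac{(1+z)^2}{2(1+z^2)}<0$.
- If $\alpha<I(q)$, then $q<\delta<p$. The function $I(x)+2\lambda x$ increases for $x>q$, and $\ln\frac{1+z}2=-I(p)-\lambda p$. Hence $\Gamma<-I(p)<0$.

By Chebyshev's inequality, whp $F\ge\frac12e^{-3K^2}$. At most $P$ of these minima are stored patterns, which is a negligible fraction. ∎

**Remark 2.** Theorem 2(b) does not conflict with Theorem 1(a). For $I(p)<\alpha<\alpha_c$ the spurious minima outnumber the patterns exponentially. Nevertheless, a cue inside the radius $\rho_c$ whp meets none of them.

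## 3 Conclusions

For $\lambda=2$ the exponential Hopfield model has three regimes of retrieval.

- For $\alpha<0.3278\ldots$ it has no spurious states, and it corrects random errors up to the Shannon bound.
- For $0.3278\ldots<\alpha<0.6030\ldots$ it still attains the Shannon bound, but has $2^{N-o(N)}$ spurious minima.
- For $0.6030\ldots<\alpha<0.6749\ldots$ collective crosstalk reduces the radius to $(\alpha_c-\alpha)/4$, and iteration does not recover the loss.

All these statements are asymptotic in $N$, and we do not treat the critical values themselves. Two further questions remain open. On the linear branch of (3), our converse for the parallel dynamics covers exponentially many steps rather than all times. For $\lambda<2$, we have proved only that $I(p)$ is an upper bound on the load at which spurious states appear.

## Appendix: Proofs of the technical lemmas

### A.1 Moving one value of $Z$

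The proof of Lemma 2 needs a small change in the pattern distribution that moves $Z$ at one point and almost nowhere else. We build it by analytic extrapolation, in the spirit of the local inverses used in population recovery [16].

**Lemma 5.** *Let $\alpha>I(q)$. For every sufficiently small $\epsilon>0$ there is $b>0$ such that, for large $N$, there are functions $g_\tau$ on the cube with*

$$\langle g_\tau\rangle=0,\qquad P\langle g_\tau^2\rangle\le e^{2\epsilon N},\qquad\|g_\tau\|_\infty\le e^{-\lambda\theta N/2},$$

$$\big|P\langle g_\tau f_\sigma\rangle-s\,\mathbf 1[\sigma=\tau]\big|\le se^{-bN}\quad\text{for all }\sigma,\tau.$$

*Proof.* Put $\kappa=2z/(1+z^2)<1$ and $d=d(\tau,x)$. For complex $|\zeta|<1$, define

$$\gamma_\zeta(x)=(z+\zeta)^d(1+z\zeta)^{N-d}(1+\kappa\zeta)^{-N}.$$

Averaging site by site gives

$$\langle\gamma_\zeta f_\sigma\rangle=\langle f_\tau^2\rangle\Big(\frac{\kappa+\zeta}{1+\kappa\zeta}\Big)^{d(\sigma,\tau)}.$$

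The last factor is bounded by one in the unit disc, so its Taylor coefficients are bounded by one. At $\zeta=-\kappa$ it equals $\mathbf 1[\sigma=\tau]$.

Let $\gamma$ be the Taylor polynomial of $\gamma_\zeta$ of degree $J=\lfloor rN\rfloor$ about $\zeta=0$, evaluated at $\zeta=-\kappa$. Then

$$\frac{\langle\gamma f_\sigma\rangle}{\langle f_\tau^2\rangle}=\mathbf 1[\sigma=\tau]+O(\kappa^J).\tag{7}$$

On the circle $|\zeta|=r\le\frac12$ we have $|\gamma_\zeta|\le e^{CrN}f_\tau$. For sufficiently small $r$, Cauchy's estimate therefore gives

$$|\gamma|\le(J+1)r^{-J}e^{CrN}f_\tau\le e^{\epsilon N}f_\tau.$$

Set $\tilde\gamma=\gamma\,\mathbf 1[d\ge(q-\theta)N]$ and $g_\tau=(\tilde\gamma-\langle\tilde\gamma\rangle)/s$. Under the weight $f_\tau^2/\langle f_\tau^2\rangle$, the distance $d$ is Binomial$(N,q)$. By the Cauchy–Schwarz and Hoeffding inequalities, the truncation changes (7) by at most $e^{(\epsilon-\theta^2)N}$. The centring changes it by at most

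$$e^{\epsilon N}\frac{\langle f_\tau\rangle^2}{\langle f_\tau^2\rangle}=e^{\epsilon N}\Big(\frac{(1+z)^2}{2(1+z^2)}\Big)^N.$$

Both errors are exponentially small for small $\epsilon$, which proves the last claim.

The second-moment bound follows from $|\tilde\gamma|\le e^{\epsilon N}f_\tau$. Finally, $q-\theta=\rho_c+\theta$ gives $\|g_\tau\|_\infty\le2e^{(\epsilon-\lambda\theta)N}$. ∎

### A.2 Proof of Lemma 2

We use an integration by parts of van Trees type [17]. Take $\epsilon<a$ in Lemma 5, and fix the auxiliary randomness and indices $r<t$. Write $\mathbb E_m$ for the expectation when the noisy search runs on $m$ uniform patterns. Put

$$\Psi=\max\Big(-1,\ \min\Big(1,\ \frac{Y_t-Y_r}{2N\eta}\Big)\Big),\qquad G_\tau=\sum_{\mu=1}^Pg_\tau(\xi^\mu).$$

By symmetry among the patterns and Eq. (4),

$$\mathbb E_P[\Psi G_{\tau_t}]=P\,\mathbb E_{P-1}\big[\Psi\,\langle g_{\tau_t}\Lambda_t\rangle\big].\tag{8}$$

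*Left side.* Since $e^y\le1+y+y^2$ for $|y|\le1$, Lemma 5 gives $\mathbb E\exp(\pm e^{-\epsilon N}G_\tau)\le e$. Hence $\mathbb E\max_\tau|G_\tau|\le CNe^{\epsilon N}$, and this bounds the left side of (8).

*Right side.* Write $u=u_t(x)$. Taylor expansion when $u\le1$, and the triangle inequality when $u>1$, give

$$\Big|\Lambda_t-1-\frac1\eta\sum_{j\le t}\ell(U_j)f_{\tau_j}\Big|\le2u^2+\Lambda_t\mathbf 1[u>1].\tag{9}$$

For the first error term, $P\langle u^2\rangle\le T^2s^2/\eta^2$. For the second, Eq. (4) gives

$$P\,\mathbb E_{P-1}\langle\Lambda_t\mathbf 1[u>1]\rangle=\mathbb E_P\#\{\mu:u_t(\xi^\mu)>1\}\le T\,\mathbb E\max_\sigma X_\sigma,$$

where $X_\sigma=\#\{\mu:f_\sigma(\xi^\mu)>\eta/T\}$. Each $X_\sigma$ is binomial, with mean at most $T^2s^2/\eta^2$ by Markov's inequality. Thus

$$\mathbb E\max_\sigma X_\sigma\le\ln\sum_\sigma\mathbb Ee^{X_\sigma}\le N+2T^2s^2/\eta^2.$$

Insert (9) into (8). The constant term drops out because $\langle g_\tau\rangle=0$. The visited points are distinct, so by Lemma 5 the right side of (8) equals

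$$e^{aN}\Big(\mathbb E_{P-1}[\Psi\,\ell(U_t)]+O(Te^{-bN})\Big)+O\big(NT^3e^{2aN-\lambda\theta N/2}\big).$$

The variable $U_t$ is independent of the patterns and of the earlier observations. Integration by parts in $U_t$ gives

$$\mathbb E_{P-1}[\Psi\,\ell(U_t)]=\frac1{2N}\,\mathbb P_{P-1}\big(|Y_t-Y_r|\le2N\eta\big).$$

Comparing the two sides of (8), we obtain

$$\mathbb P_{P-1}\big(|Y_t-Y_r|\le2N\eta\big)\le CN^2\Big(e^{-(a-\epsilon)N}+Te^{-bN}+T^3e^{-(\lambda\theta/2-a)N}\Big).$$

For small $c$, the sum over the at most $T^2$ pairs $(r,t)$ tends to zero. ∎

### A.3 Proof of Lemma 3

The strategy is borrowed from the smoothed analysis of local search [18]. We may assume $\epsilon<(\alpha-I(q))/2$. Put $\eta=se^{-\epsilon N}$.

*The range of $Z$ is small.* Choose $\delta'$ with $\max(\rho_c,0)<\delta'<\delta$. By Lemma 1(2), the patterns within $\delta'N$ of $\sigma$ contribute to $Z(\sigma)$ one of at most $(N+2)^{k_0}$ possible values.

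The remaining contribution is a sum of independent terms bounded by $z^{\delta'N}\le s$. Its variance is at most $s^2$, and its mean does not depend on $\sigma$. By Bernstein's inequality, whp it is within $CNs$ of its mean for all $\sigma$.

So the range of $Z$ is covered by $N^Ce^{\epsilon N}$ intervals of length $\eta$. For any fixed $L$, an increasing path with $e^{2\epsilon N}$ steps then has $L+1$ consecutive points in one such interval.

*No such stretch exists.* Fix a self-avoiding path $\sigma^0,\dots,\sigma^L$, and let $A$ be the set of its at most $L$ flipped sites. Consider the patterns at distance $j=\lfloor qN\rfloor$ from the path on the sites outside $A$. Their expected number $M$ satisfies

$$M=e^{(\alpha-I(q))N+o(N)},\qquad Mz^{2j}=s^2e^{o(N)}.$$

Such a pattern, with restriction $y$ to $A$, contributes $z^jR(y)$ to the vector $(Z(\sigma^r)-Z(\sigma^0))_{r=1}^L$, where

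$$R_r(y)=z^{d(y,\sigma^r|_A)}-z^{d(y,\sigma^0|_A)}.$$

The matrix $(z^{d(y,y')})$ on $\{-1,1\}^A$ is a tensor power of an invertible matrix, and its row sums are constant. So the functions $R_r$ are linearly independent and have mean zero. We can therefore choose $L$ linearly independent vectors $R(y_r)-R(y_r')$. Up to symmetry there are finitely many path shapes, so all constants below are uniform.

Split the labels into $L$ blocks of nearly equal size. In block $r$, reveal everything except whether each of the above patterns with restriction in $\{y_r,y_r'\}$ has $y_r$ or $y_r'$. Except with probability $Le^{-cM}$, every block has at least $cM$ undecided patterns. Conditionally, the vector equals a constant plus

$$z^j\sum_{r=1}^LS_r\,\big(R(y_r)-R(y_r')\big),$$

where the $S_r$ are independent fair binomials with at least $cM$ trials.

If all coordinates have modulus at most $\eta$, each $S_r$ must lie in a prescribed interval of length $C\eta z^{-j}$. This has probability at most

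$$\Big(\frac{C(1+\eta z^{-j})}{\sqrt M}\Big)^L\le e^{-L\epsilon N/2}.$$

For $L>2\ln2/\epsilon$, a union bound over the at most $2^NN^L$ paths completes the proof. ∎

### A.4 Proof of Lemma 4

Let $B_1,\dots,B_k$ be independent Bernoulli$(\pi)$ variables. Put

$$v_\mu=kw_\mu,\qquad V=\sum_\mu v_\mu(B_\mu-\pi),\qquad\lambda'=\ln\frac{1-\pi}\pi>1.98.$$

The sum in the lemma equals $2^ke^{-kI(\pi)}\,\mathbb E[e^{\lambda'V};V\le0]$. It suffices to prove

$$\mathbb E[e^{2V};V\le0]\le\tfrac54\big(\tfrac78\big)^7<0.491,\tag{10}$$

since Jensen's inequality then gives $\mathbb E[e^{\lambda'V};V\le0]\le0.491^{0.99}<\frac12$.

We use the Stein identity behind the zero-bias transformation [19]. For any function $\psi$, conditioning on all variables but one gives

$$\mathbb E[V\psi(V)]=\pi\,\mathbb E\sum_{\mu:B_\mu=0}v_\mu\big[\psi(V+v_\mu)-\psi(V)\big].\tag{11}$$

Take the nondecreasing function

$$\psi(x)=\begin{cases}\frac14e^{2x},&x\le0,\\[2pt]\frac54,&x>0.\end{cases}$$

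*Lower bound on (11).* For $y,v\ge0$, put

$$\Delta(v)=e^{2y}\big[\psi(v-y)-\psi(-y)\big]=\begin{cases}\frac14(e^{2v}-1),&v\le y,\\[2pt]\frac54e^{2y}-\frac14,&v>y.\end{cases}$$

We claim that for each $y$ there is $a\ge1$ such that

$$v\Delta(v)\ge av-0.88(a-1)\quad\text{for all }v\ge0.\tag{12}$$

- If $y\le0.48$, take $a=1+\frac52y\le2.2$. For $v>y$ we have $\Delta(v)\ge a$. For $v\le y$ the right side of (12) is at most $y(a-2.2)\le0$.
- If $y>0.48$, take $a=3$. For $v>y$ we have $\Delta(v)\ge\frac54e^{0.96}-\frac14>3$. For $v\le y$, the inequality $e^v\ge ev$ gives
$$3v-v\Delta(v)\le\tfrac{13}4v-\tfrac{e^2}4v^3<1.67<1.76.$$

On the event $V=-y\le0$, the at most $k$ indices with $B_\mu=0$ satisfy $\sum v_\mu\ge k(1-\pi)$. Summing (12) over them, and using $1-\pi\ge0.88$, gives $\sum v_\mu\Delta(v_\mu)\ge k(1-\pi)$. On the event $V>0$ the summands in (11) vanish. Hence

$$\mathbb E[V\psi(V)]\ge k\pi(1-\pi)\,\mathbb E[e^{2V};V\le0].$$

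*Upper bound on (11).* Since $0\le\psi\le\frac54$ and $\mathbb EV=0$,

$$\mathbb E[V\psi(V)]\le\tfrac54\,\mathbb EV^+=\tfrac54\,k\,\mathbb E(\pi-w\cdot B)^+.$$

The last expectation is convex in $w$, so it is largest at a vertex of the polytope $\{0\le w_\mu\le\pi,\ \sum_\mu w_\mu=1\}$. A vertex has $m=\lfloor1/\pi\rfloor\ge8$ entries equal to $\pi$, and at most one further nonzero entry, equal to $1-m\pi$. There the expectation equals $m\pi^2(1-\pi)^m$.

Combining the two bounds,

$$\mathbb E[e^{2V};V\le0]\le\tfrac54\,m\pi(1-\pi)^{m-1}\le\tfrac54\big(1-\tfrac1m\big)^{m-1}\le\tfrac54\big(\tfrac78\big)^7,$$

which is (10). ∎
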